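\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Series Expansions for Excited States of Quantum Lattice Models\\ at Arbitrary Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct cluster expansions for the excited states of weakly coupled quantum lattice models which converge in a disc of couplings independent of both the lattice size and the excitation energy. Multiparticle continua may overlap, and quasiparticles may decay. The expansions give an exact, frequency-dependent effective Hamiltonian for finitely many particles. It follows that, in any dimension and at any fixed frequency, the $T=0$ dynamical structure factor can be calculated with a number of operations polynomial in the inverse resolution and the inverse error. The frequency dependence is necessary: for an explicit chain, every frequency-independent $k$-particle effective Hamiltonian has radius of convergence at most $(1+o(1))/k$.
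\end{abstract}

\maketitle

Connected-graph expansions were carried over from ground states to excitation spectra by Gelfand \cite{gelfand}. For Hamiltonians
\begin{equation}
H=H_0+\lambda H_1
\end{equation}
he generated the effective Hamiltonian of the first excited level of $H_0$ by recurrence relations, and observed that it becomes additive over disconnected clusters once the ground-state energy is subtracted. The method has since been extended to two particles \cite{trebst} and to any number of them \cite{knetter,hormann}. In each version a level of $H_0$ is separated from the others by a similarity transformation.

The strength of these expansions is that their coefficients are exact for the infinite lattice. Their weakness is that the levels have to stay apart. The $k$-particle band typically has width of order $k|\lambda|$, so at any fixed coupling the high bands overlap. If there are several kinds of particle, overlap and decay can also occur at low energy.

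Here we remove this restriction. We find a threshold $\lambda_0$, fixed by local data alone, below which convergent series determine the spectrum up to any prescribed energy (Result 1). They give the dynamical structure factor of a $d$-dimensional lattice, at frequency $\omega$ and resolution $\eta$, at a cost $\eta^{-O(d(1+\omega))}$ (Result 2). Diagonalizing a region the size of the light cone would cost an exponential of $\eta^{-d}$. We also prove that no expansion which separates the levels has an energy-independent threshold (Result 3).

The construction has two steps. First only the vacuum is decoupled. This step is known \cite{fischer,deroeck}, but we need it in the form of recurrence relations and so derive it afresh. Then all states above a cutoff are eliminated at a fixed frequency lying well below that cutoff. After the first step the perturbation is bounded by a small multiple of $H_0$, and in the second the energy denominators are comparable to $H_0$. The cutoff therefore drops out of the condition for convergence.

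Let the lattice be a finite graph with $N$ sites and coordination number at most $g$. Each site has states $|a\rangle$, $a=0,\dots,s-1$, with $s\ge2$, and
\begin{equation}
H_0=\sum_i\sum_{a\ge1}E_{i,a}|a\rangle\langle a|_i,\qquad E_{i,a}\ge1,\qquad H_1=\sum_X h_X ,
\end{equation}
where $h_X$ is Hermitian and acts on a connected set $X$ of at most $r$ sites. We assume no symmetry, no translation invariance, and nothing about resonances among the $E_{i,a}$. A site not in the state $0$ is said to carry a particle, and $n_i$ is the corresponding projector. Product basis states are called configurations, and $|0\rangle$ is the vacuum. The letter $c$ stands for constants depending only on $s$, $r$ and $g$.

As in Ref.~\cite{deroeck}, operators are expanded in normal-ordered products. A {\it word} is an operator $w=\prod_{i\in X}|a_i\rangle\langle b_i|_i$ with $(a_i,b_i)\ne(0,0)$ for all $i\in X$. We write $i\in w$ for $i\in X$, and $|w|=|X|$. The words, including the identity, form a basis, so $O=\sum_wO(w)\,w$ uniquely. A nonempty word is {\it pure} if all $b_i=0$ (creation) or all $a_i=0$ (annihilation), and {\it mixed} otherwise. Thus
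\begin{equation}
[H_0,u]=e(u)\,u,\quad |e(u)|\ge|u|\quad(u\ {\rm pure}),\qquad m|0\rangle=0,\quad\langle0|m=0\quad(m\ {\rm mixed}).
\end{equation}
Besides the operator norm $\|O\|$ we use
\begin{equation}
|O|_1=\sum_w|O(w)|\,s^{|w|}\ge\|O\|,\qquad |O|_*=\max_i\sum_{w\ni i}|O(w)|\,s^{|w|}.
\end{equation}
Choose $J\ge\max_i\sum_{X\ni i}|h_X|_1$, so that $|H_1|_*\le J$, and set
\begin{equation}
\lambda_0=\frac1{24\,rJ},\qquad\rho=\frac{|\lambda|}{\lambda_0}.
\end{equation}

We seek $U(\lambda)$, with $U(0)=1$ and $dU/d\lambda=UA$, such that
\begin{equation}
U^{-1}HU=E_g+{\cal H},\qquad{\cal H}=H_0+W,
\label{dress}
\end{equation}
where $E_g$ is a number and $W$ contains only mixed words. With $V=U^{-1}H_1U$, differentiation gives $V'=[V,A]$ and $E_g'+W'=[H_0+W,A]+V$. Write $A=\sum_n\lambda^nA_n$, and likewise for $V$ and $W$, starting from $V_0=H_1$ and $W_0=0$. The equations are solved order by order by
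\begin{align}
Y_n&=V_n+\sum_{j=1}^n[W_j,A_{n-j}],\label{rec1}\\
A_n&=-\sum_{u\ {\rm pure}}\frac{Y_n(u)}{e(u)}\,u,\qquad
W_{n+1}=\frac1{n+1}\sum_{m\ {\rm mixed}}Y_n(m)\,m,\label{rec2}\\
V_{n+1}&=\frac1{n+1}\sum_{j=0}^n[V_j,A_{n-j}].\label{rec3}
\end{align}
The multiple of the identity in $Y_n$ goes into $E_g$. By induction $V_n$ and $W_n$ are Hermitian and $A_n$ is anti-Hermitian. For any operator $C$, the coefficients $C_n$ of $U^{-1}CU$ also obey Eq.~(\ref{rec3}), with $C_0=C$. The observables $B$ and $C$ below each act on a connected set of at most $r$ sites, and are normalized so that $|B|_1,|C|_1\le1$.

These recurrences have a cluster expansion. Label $h_X$ by $X$, and $C$ by the set on which it acts. Label the commutator of terms labeled $X$ and $X'$ by $X\cup X'$; it vanishes unless $X$ and $X'$ intersect. Let Eq.~(\ref{rec2}) preserve labels. Then $W_n$ is a sum of weights over connected clusters of at most $rn$ sites. The same holds for $V_n$, $A_n$ and $C_n$ with $r(n+1)$ sites, and the clusters of $C_n$ contain the support of $C$. A weight acts within its cluster and depends only on the Hamiltonian there. It can be calculated in $c^{\,n+1}$ operations, because a cluster $X$ has at most $2^{|X|}$ subclusters and $s^{|X|}$ states.

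We shall also need a counting bound. Given a set of sites $Z_0$,
\begin{equation}
\#\{Z\supset Z_0:\ |Z|\le\ell,\ \hbox{each component of $Z$ meets $Z_0$}\}\le2^{g\ell},
\label{count}
\end{equation}
since a breadth-first search from $Z_0$ identifies $Z$ with at most $g\ell$ yes-or-no questions.

The next task is to prove convergence. On a site shared by two words, their product is zero, a single factor, or $|0\rangle\langle0|=1-\sum_{a\ge1}|a\rangle\langle a|$. As $1+(s-1)s\le s^2$, we have $|ww'|_1\le s^{|w|+|w'|}$. Words with disjoint supports commute. Hence, if the words of $O$ and $O'$ have at most $\ell$ and $\ell'$ sites,
\begin{equation}
|[O,O']|_*\le2(\ell+\ell')\,|O|_*|O'|_*,\qquad |[O,O']|_1\le2\ell\,|O|_1|O'|_* .
\label{comm}
\end{equation}

The pure part of $[W_j,A_k]$ obeys a better bound. Put $v_n=|V_n|_*$, $w_n=|W_n|_*$ and
\begin{equation}
\alpha_n=\max_i\sum_{u\ni i}|u|\,|A_n(u)|\,s^{|u|}\ \ge\ |A_n|_* .
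\end{equation}
The pure words of an operator $O$ are read off from $O|0\rangle$ and $\langle0|O$. For $m$ mixed and $u$ a creation word, $\langle0|[m,u]=0$ and $[m,u]|0\rangle=mu|0\rangle$. The latter is either zero or one configuration within the union of the two supports. It is zero unless $u$ contains every site at which $m$ has $b_i\neq0$, and we may single out one such site for each $m$. The adjoint statement holds for annihilation words.

Now fix a site $i$. The pairs with $i\in u$ contribute at most $w_j\alpha_k$ to the norm of the pure part, because $m$ must contain one of the $|u|$ sites of $u$. The pairs with $i\in m$ contribute at most $2w_j\alpha_k$, because $u$ must contain the singled-out site (one for creation, one for annihilation). Combining this with $|e(u)|\ge|u|$, Eq.~(\ref{comm}) and the cluster sizes, we obtain
\begin{align}
\alpha_n&\le v_n+3\sum_{j=1}^nw_j\alpha_{n-j},&
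w_{n+1}&\le v_n+2r\sum_{j=1}^nw_j\alpha_{n-j},\nonumber\\
v_{n+1}&\le4r\sum_{j=0}^nv_j\alpha_{n-j},&
|C_{n+1}|_1&\le2r\sum_{j=0}^n|C_j|_1\alpha_{n-j}.
\end{align}
In the last three inequalities the growth of the clusters has been offset by the factor $1/(n+1)$. It follows that
\begin{equation}
\sum_n\lambda_0^nv_n\le2J,\quad\sum_n\lambda_0^nw_n\le\tfrac19,\quad\sum_n\lambda_0^n\alpha_n\le3J,\quad\sum_n\lambda_0^n|C_n|_1\le\tfrac43 .
\label{sums}
\end{equation}
Indeed these bounds hold for the terms $n=0$. If they hold for the partial sums through $n$, then those through $n+1$ are at most, in the same order,
\[
J+24r\lambda_0J^2=2J,\qquad 2\lambda_0J+\tfrac23r\lambda_0J\le\tfrac19,\qquad 2J+J=3J,\qquad 1+8r\lambda_0J=\tfrac43 .
\]
So $A(\lambda)$ is analytic for $|\lambda|<\lambda_0$, the linear equation for $U$ has an invertible analytic solution there, and Eq.~(\ref{dress}) holds. For real $\lambda$, $U$ is unitary.

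Mixed words have one further property. Let $O=\sum_mO(m)\,m$ contain only mixed words, and let the $D_m$ be diagonal in the configurations with $\|D_m\|\le1$. Then
\begin{equation}
\Big|\langle\phi|\sum_mO(m)\,mD_m|\psi\rangle\Big|\le|O|_*\,\|H_0^{1/2}\phi\|\,\|H_0^{1/2}\psi\| .
\label{form}
\end{equation}
To see this, write $m=n_imn_j$, where $a_i\ne0$ and $b_j\ne0$. Bound each term by $|O(m)|\,\|n_i\phi\|\,\|n_j\psi\|$, and use the Cauchy-Schwarz inequality and $\sum_in_i\le H_0$.

From now on all operators are restricted to the orthogonal complement of the vacuum, where $H_0\ge1$. Equations (\ref{sums}) and (\ref{form}) give, also for complex $\lambda$,
\begin{equation}
\|H_0^{-1/2}WH_0^{-1/2}\|\le\rho/9 .
\label{rel}
\end{equation}
For real $\lambda$ this implies ${\cal H}\ge\frac89H_0$. Hence $\Psi=U|0\rangle$ is the unique ground state of $H$, its energy is $E_g$, and the eigenvalues of $\cal H$ are the excitation energies.

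We turn to the second step, a partitioning of Feshbach type \cite{feshbach}. Fix any real $K\ge1$. Let $P$ project onto the configurations with $0<H_0\le K$, and $Q$ onto those with $H_0>K$. The former have at most $K$ particles, so there are at most $(sN)^K$ of them. For ${\rm Re}\,z\le3K/4$ define
\begin{equation}
R_0=\frac Q{z-H_0},\qquad R=\sum_{k\ge0}R_0(WR_0)^k,\qquad H^{\rm eff}(z)=P(H_0+W+WRW)P .
\end{equation}
Whatever the value of $K$, we have $E/|z-E|\le4$ for $E>K$. By Eq.~(\ref{rel}) the series for $R$ therefore converges with ratio at most $4/9$, and it inverts $z-Q{\cal H}Q$ on the range of $Q$. Using $\|H_0^{1/2}P\|\le K^{1/2}$ and $\|H_0^{-1/2}Q\|\le K^{-1/2}$, we find throughout $|\lambda|<\lambda_0$
\begin{equation}
\|H_0^{1/2}RH_0^{1/2}\|\le\tfrac{36}5,\qquad\|PWR\|,\ \|RWP\|\le\tfrac45,\qquad\|H^{\rm eff}-PH_0P\|\le\tfrac15K .
\label{bounds}
\end{equation}
All these operators are analytic in $\lambda$.

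The column of $H^{\rm eff}$ belonging to a configuration $\sigma$ is generated by a second pair of recurrence relations:
\begin{equation}
\psi_0=|\sigma\rangle,\qquad\psi_n=R_0\sum_{j=1}^nW_j\psi_{n-j},\qquad H^{\rm eff}_n|\sigma\rangle=P\sum_{j=1}^nW_j\psi_{n-j}\quad(n\ge1).
\label{rec4}
\end{equation}
For two or more particles $H^{\rm eff}$ need not be additive over disconnected clusters. What takes the place of additivity is that a mixed word acts only where a particle is already present. By induction, each configuration met through order $n$ lies in a set of at most $K+rn$ sites, every component of which contains a particle of $\sigma$. By Eq.~(\ref{count}) there are at most $c^{K+n}$ such configurations. On each, at most $(K+rn)c^{\,n}$ words can act. No factor of $N$ appears.

For real $\lambda$ and real $x\le3K/4$, the operator $Q({\cal H}-x)Q$ is positive definite on the range of $Q$. Block elimination then shows that ${\cal H}-x$ and $H^{\rm eff}(x)-x$ have equally many negative eigenvalues, and equally many zero eigenvalues. Together with Cauchy's estimate applied to Eq.~(\ref{bounds}), this proves the following.

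{\bf Result 1.} {\it For every lattice, every $K\ge1$ and ${\rm Re}\,z\le3K/4$, the series for $H^{\rm eff}(z)$ converges in $|\lambda|<\lambda_0$, with
\begin{equation}
\|H^{\rm eff}_n(z)\|\le\tfrac15K\lambda_0^{-n}\qquad(n\ge1).
\end{equation}
For real $\lambda$ in this disc, $x\le3K/4$ is an excitation energy of $H$ if and only if it is an eigenvalue of $H^{\rm eff}(x)$, and the multiplicities agree. Through order $n$, each column of $H^{\rm eff}$ has at most $c^{K+n}$ nonzero entries. It is obtained in $c^{K+n}$ operations from the Hamiltonian within distance $rn$ of its particles.}

The coefficients are thus exact for the infinite lattice. Here and below we count arithmetic operations. There are no small divisors, since every denominator in the recurrences has modulus at least $1/4$.

For the estimates of cost we take $\lambda$ real and $0<\rho\le\frac12$. Truncation at order $n$ then changes $H^{\rm eff}$ by at most $K\rho^n/5$. Since $dH^{\rm eff}/dx=-PWR^2WP\le0$, each ordered eigenvalue of $H^{\rm eff}(x)-x$ decreases with slope at most $-1$, and truncation moves its zero by no more than the same amount. Bisection therefore gives every excitation energy below $3K/4$, to error $\epsilon$, in $(sN)^{cK}(K/\epsilon)^c$ operations.

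Spectral weights are contained in the Green function
\begin{equation}
G_{BC}(z)=\langle\Psi|B\,(z-H+E_g)^{-1}(C-\langle C\rangle)|\Psi\rangle=\langle\beta|(z-{\cal H})^{-1}|\gamma\rangle ,
\end{equation}
where $\langle\beta|$ and $|\gamma\rangle$ are $\langle0|U^{-1}BU$ and $U^{-1}CU|0\rangle$ with their vacuum components removed. We take
\begin{equation}
z=\omega+i\eta,\qquad\omega\ge0,\qquad0<\eta\le\tfrac12,\qquad K=\max(1,4\omega/3).
\label{params}
\end{equation}
Block inversion gives
\begin{equation}
G_{BC}=\langle\beta|R|\gamma\rangle+\langle\beta|(1+RW)P\;M^{-1}\;P(1+WR)|\gamma\rangle,\qquad M=z-H^{\rm eff}(z).
\label{green}
\end{equation}
By Eqs.~(\ref{sums}) and (\ref{bounds}), the first term and the two vectors flanking $M^{-1}$ are analytic and bounded by constants in $|\lambda|<\lambda_0$. Their series follow from recurrences like Eq.~(\ref{rec4}). For example, $\phi=R\gamma$ satisfies $\phi_n=R_0(\gamma_n+\sum_jW_j\phi_{n-j})$, and $P(1+WR)\gamma=P(\gamma+W\phi)$. The cost is again $c^{K+n}$.

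The inverse $M^{-1}$ is not expanded, for it carries the continua and the decay rates. It is stable because ${\rm Im}\,R\le0$, so that ${\rm Im}\,M\ge\eta$. If $K\rho^n\le\eta$, the truncated matrix $\tilde M$ satisfies ${\rm Im}\,\tilde M\ge\eta/2$ and $\|\tilde M\|\le4K$. Truncating all four ingredients of Eq.~(\ref{green}) at order $n$ then makes an error of at most $cK\rho^n/\eta^2$. To solve $\tilde M\xi=\chi$, iterate $\xi\to\xi+i\tau(\tilde M\xi-\chi)$ with $\tau=\eta/(32K^2)$. Each step multiplies the squared error by at most
\begin{equation}
1-\tau\eta+16K^2\tau^2=1-\eta^2/(64K^2),
\label{iter}
\end{equation}
and takes at most $(sN)^Kc^{K+n}$ operations.

It remains to pass to the infinite lattice ${\mathbb Z}^d$, with graph distance $|j|$ from the origin. Let the supports of $B$ and $C$ contain the origin, let $B_j$ be $B$ translated by $j$, and put
\begin{equation}
G({\bf q},z)=\sum_je^{-i{\bf q}\cdot j}\,G_j,\qquad G_j=G_{B_jC}(z).
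\end{equation}
In a translation-invariant model with $B=C^\dagger$, $-\pi^{-1}{\rm Im}\,G$ is the inelastic dynamical structure factor, broadened by a Lorentzian of half-width $\eta$.

To bound the finite-size error we use the weighting of Combes and Thomas \cite{combes}. Let $F$ be the diagonal operator giving the distance from the origin to the {\it farthest} particle. Put
\begin{equation}
{\cal G}=(z-{\cal H})^{-1},\qquad\Gamma=4K/\eta,\qquad\mu=1/(r\Gamma).
\end{equation}
Note that $\mu r\le\frac14$, so $\rho e^{\mu r}\le\frac23$. From ${\cal H}\ge\frac89H_0$ we get
\begin{equation}
\|H_0^{1/2}{\cal G}H_0^{1/2}\|\le\tfrac98\sup_{x>0}\frac x{|z-x|}\le\tfrac98\Big(1+\frac{|z|}\eta\Big)\le\Gamma .
\end{equation}
A word of $W_n$ connects only configurations that agree outside its support and both have a particle inside it. It therefore changes $F$ by at most $rn$, however many particles it creates. By Eq.~(\ref{form}),
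\[
\|H_0^{-1/2}(e^{\mu F}We^{-\mu F}-W)H_0^{-1/2}\|\le\sum_n|\lambda|^nw_n(e^{\mu rn}-1)\le\frac{\mu r}9\max_n n\big(\tfrac23\big)^n\le\frac1{9\Gamma},
\]
and a Neumann series gives
\begin{equation}
\|H_0^{1/2}e^{\mu F}{\cal G}e^{-\mu F}H_0^{1/2}\|\le2\Gamma .
\label{ct}
\end{equation}
At order $n$ the configurations in $\gamma$ have $F\le r(n+1)$, and those in $\beta_j$ have $F\ge|j|-r(n+1)$. Since $\frac43e^{1/4}<2$, Eq.~(\ref{sums}) yields $\|e^{\mu F}\gamma\|\le2$ and $\|e^{-\mu F}\beta_j\|\le2e^{-\mu|j|}$. Thus in every finite volume
\begin{equation}
|G_j|\le8\Gamma e^{-\mu|j|}.
\label{decay}
\end{equation}

Now let primes refer to any finite volume containing the ball $|i|\le L$. Let unprimed quantities refer to the same volume with every $h_X$ not inside the ball switched off. For $|j|\le L-r$, $G_j$ is then the Green function of the ball alone. The two expansions differ only by clusters which contain a site outside the ball. Consequently $\gamma_n'=\gamma_n$ unless $r(n+1)>L$. Also, the words of $W_n'-W_n$ lie beyond distance $L-rn$, and the order-$n$ configurations of $\beta_j'-\beta_j$ have $F>L-r(n+1)$. Summing over $n$ as before,
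\begin{equation}
\|\gamma'-\gamma\|,\ \|e^{-\mu F}(\beta_j'-\beta_j)\|\le4e^{-\mu L},\qquad
\|H_0^{-1/2}(W'-W)e^{-\mu F}H_0^{-1/2}\|\le\tfrac29e^{-\mu L}.
\end{equation}
Insert these bounds and Eq.~(\ref{ct}) in the identity
\[
G_j'-G_j=\langle\beta_j'|{\cal G}'|\gamma'-\gamma\rangle+\langle\beta_j'|{\cal G}'(W'-W){\cal G}|\gamma\rangle+\langle\beta_j'-\beta_j|{\cal G}|\gamma\rangle .
\]
The three terms are at most $8\Gamma$, $\frac{16}9\Gamma^2$ and $16\Gamma$ times $e^{-\mu L}$, so that $|G_j'-G_j|\le8\Gamma^2e^{-\mu L}$.

With Eq.~(\ref{decay}) this shows that $G({\bf q},z)$ has a thermodynamic limit. It also shows that the ball of radius $L=\lceil c\Gamma\ln(\Gamma/\epsilon)\rceil$, with the sum restricted to $|j|\le L-r$, reproduces that limit to within $\epsilon/2$. In this ball $N\le(2L+1)^d$, and the truncation error in $G({\bf q},z)$ is at most $cNK\rho^n/\eta^2$. An order $n\le1+c\ln(\Gamma/\epsilon)/\ln(1/\rho)$ therefore suffices. By Eq.~(\ref{iter}), so do $cL^2$ iterations. Multiplying the costs gives the second result.

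{\bf Result 2.} {\it Let $\lambda$ be real with $0<|\lambda|\le\lambda_0/2$, let $\omega$, $\eta$ and $K$ be as in Eq.~(\ref{params}), and let $0<\epsilon\le\frac12$. On ${\mathbb Z}^d$, the function $G({\bf q},\omega+i\eta)$, or any single $G_j$, can be calculated deterministically to additive error $\epsilon$ in at most
\begin{equation}
\left[\frac{cK}\eta\ln\frac K{\epsilon\eta}\right]^{dK+2}\left(\frac K{\epsilon\eta}\right)^{c/\ln(\lambda_0/|\lambda|)}
\label{cost}
\end{equation}
operations. At every fixed frequency this is polynomial in $1/\eta$ and $1/\epsilon$.}

The first factor is essentially the cost of a $K$-body Schr\"odinger equation in a box of side $1/\eta$. All virtual particles are paid for by the second factor, whose exponent tends to zero with $\lambda$.

There is a consequence for real time. Assume in addition that $E_{i,a}\le E_{\max}$, and consider
\begin{equation}
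f(t)=\langle\Psi|Be^{-i(H-E_g)t}(C-\langle C\rangle)|\Psi\rangle=\int e^{-ixt}\,d\nu(x).
\end{equation}
The measure $\nu$ has total variation at most one and is supported in $x\ge\frac89$. The $k$-fold commutator of $H$ with $C$ has norm at most $k!\,[2r(E_{\max}+1)]^k$. Hence $\|e^{\kappa(H-E_g)}C\Psi\|\le2$ for $\kappa=1/[4r(E_{\max}+1)]$, and the variation of $\nu$ above $x$ is at most $2e^{-\kappa x}$.

The broadened density $[G_{BC}(\omega-i\eta)-G_{BC}(\omega+i\eta)]/(2\pi i)$ has Fourier transform $e^{-\eta|t|}f(t)$. Result 2 supplies it, because $G_{BC}(\bar z)=\overline{G_{C^\dagger B^\dagger}(z)}$. Choose $\eta=\epsilon/(2+|t|)$ and keep only $0\le\omega\le1+\kappa^{-1}\ln(1/\epsilon)$, which makes an error $O(\epsilon)$. The density has derivative $O(\eta^{-2})$, so a Riemann sum with polynomially many points suffices. Thus $f(t)$ is obtained to error $\epsilon$ in $[(2+|t|)/\epsilon]^{O(\ln(1/\epsilon))}$ operations. At fixed accuracy this is polynomial in $t$, with no upper limit on $t$.

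The one-particle expansion of Ref.~\cite{gelfand} is recovered as the simplest case. Take a translation-invariant model on a torus, with $s=2$, $E_{i,1}=1$ and $K=3/2$. The Fourier transform $h({\bf q},z)$ of $H^{\rm eff}$ obeys $|h-1|\le3\rho/10$, by Eq.~(\ref{bounds}) and the Schwarz lemma. For $\rho<\frac13$, Rouch\'e's theorem gives exactly one solution of $z=h({\bf q},z)$ in $|z-1|<\frac19$. This solution is the dispersion relation, and it is analytic in $\lambda$.

The recurrences can be checked by hand on the transverse-field Ising chain. Write $H_0=\sum_in_i$ and $H_1=\frac12\sum_i\sigma_i^x\sigma_{i+1}^x=T_++T_0+T_-$, where $T_\pm$ changes the particle number by $\pm2$. Then $A_0=(T_--T_+)/2$ and $W_1=T_0$. The number-conserving part of $W_2$ is $\frac12[T_+,T_-]$ less its vacuum value, which takes a particle at $i$ to $\frac14|i\rangle-\frac18(|i+2\rangle+|i-2\rangle)$. The term $PWRWP$ begins at fourth order. The dispersion is therefore $1+\lambda\cos q+\frac12\lambda^2\sin^2q+O(\lambda^3)$, in agreement with the exact $(1+2\lambda\cos q+\lambda^2)^{1/2}$ \cite{pfeuty}.

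One may ask whether a better choice of similarity transformation would make the dependence on $z$ unnecessary. A second model shows that it would not. Take a chain with five states $0,{\sf a},{\sf b},{\sf h},{\sf e}$ per site, with $H_0=\sum_in_i$ and
\begin{equation}
H_1=\sum_i|{\sf a}\rangle\langle{\sf a}|_i+\sum_i\big(|{\sf a\,h}\rangle\langle{\sf h\,b}|+|{\sf a\,e}\rangle\langle{\sf h}\,0|+{\rm h.c.}\big)_{i,i+1}.
\label{chain}
\end{equation}
The vacuum is an eigenstate of energy zero. On any chain of at least $k+1$ sites, the configurations
\[
|\chi_j\rangle=|{\sf a}^j\,{\sf h}\,{\sf b}^{k-1-j}\,0\cdots0\rangle\quad(0\le j<k),\qquad|\chi_k\rangle=|{\sf a}^k\,{\sf e}\,0\cdots0\rangle
\]
span an invariant subspace, on which
\begin{equation}
H=k+|\chi_k\rangle\langle\chi_k|+\lambda\sum_{j=0}^kj\,|\chi_j\rangle\langle\chi_j|+\lambda\sum_{j=0}^{k-1}\big(|\chi_{j+1}\rangle\langle\chi_j|+{\rm h.c.}\big).
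\label{tri}
\end{equation}
As $\lambda\to0$, one eigenvalue $E_+(\lambda)$ of this matrix tends to $k+1$ and the others tend to $k$.

By a frequency-independent effective Hamiltonian we mean any matrix power series $S(\lambda)$ whose eigenvalues, for small $\lambda$, are those of $H$ emanating from a chosen set of levels of $H_0$. Let that set contain exactly one of $k$ and $k+1$. Fix $y_0>1$, and suppose that for infinitely many $k$ some such $S$ converges in $|\lambda|<y_0/k$.

The identity $\det[E(\lambda)-S(\lambda)]\equiv0$ is preserved when an eigenvalue branch $E(\lambda)$ of Eq.~(\ref{tri}) is continued analytically within this disc. Near $\lambda=0$ it holds for $E_+$ and for none of the other branches, or the reverse. So $E_+$ cannot be continued into another branch. Being single-valued, algebraic and bounded, it is analytic in the whole disc. For real $\lambda\ne0$ the tridiagonal matrix (\ref{tri}) has simple eigenvalues, so $E_+$ remains the largest of them.

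The functions $E_+(-y/k)-k$ are thus analytic in $|y|<y_0$ and bounded there by $1+3y_0$. For $0<y<y_0$ they differ by at most $2y_0/k$ from the largest diagonal element of $H-k$, which is $\max(0,1-y)$. By Montel's theorem a subsequence converges to an analytic function. That function would have a corner at $y=1$, a contradiction. We have proved:

{\bf Result 3.} {\it For the fixed nearest-neighbor model (\ref{chain}), on any chain of at least $k+1$ sites, every frequency-independent effective Hamiltonian that retains exactly one of the levels $k$ and $k+1$ has radius of convergence at most $(1+o(1))/k$ as $k\to\infty$.}

The order $1/k$ is sharp. If all $E_{i,a}$ are integers, Eq.~(\ref{rel}) shows that the resolvent of $\cal H$ exists on the circle $|z-k|=\frac12$ for $\rho<\min\{1,9/(2k+2)\}$. The projector onto the $k$th band is analytic in that disc, and so is a suitable effective Hamiltonian \cite{kato}.

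These results have limitations. The threshold $\lambda_0$ has not been optimized: for the Ising chain above it is $1/768$, whereas the gap closes at $\lambda=1$. We have not treated fermions or expansions about degenerate ground states. We also do not know whether the exponent in Eq.~(\ref{cost}) must grow with the frequency.

We can now compare the method with earlier ones. The multiparticle expansions of Trebst {\it et al.} \cite{trebst} and of Knetter, Schmidt and Uhrig \cite{knetter}, and the perturbative form of the projective transformation of H\"ormann and Schmidt \cite{hormann}, all give frequency-independent effective Hamiltonians. Result 3 applies to each of them. Avoided crossings on finite graphs are a recognized obstacle to such methods \cite{coester}, and Ref.~\cite{hormann} leaves open how to keep decay channels in a cluster expansion.

Fischer, Duffe and Uhrig \cite{fischer} proposed decoupling only the ground state, or the lowest few sectors, so that quasiparticles of finite lifetime can be treated in a truncated few-particle space. Theirs is the closest precedent for our strategy, but it is a numerical scheme without error bounds. De Roeck and Sch\"utz \cite{deroeck} proved by a KAM iteration that a transformation of the form (\ref{dress}) exists and is exponentially local. They applied it to ground states and stationary states. Our first step is a power-series version of their theorem, and we claim no novelty for its conclusion.

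Rigorous expansions for isolated one-particle bands are due to Datta and Kennedy \cite{datta} and to Yarotsky \cite{yarotsky}. Yarotsky also confined the spectrum to neighborhoods of the unperturbed levels, with widths proportional to the coupling times the energy. That bound separates the $k$th band only for $|\lambda|$ of order $1/k$.

Among algorithms with proved cost, that of Bravyi, DiVincenzo and Loss \cite{bravyi} gives ground-state energies and static correlations of weakly coupled spins in polynomial time, and that of Mann and Waite \cite{mann} gives thermal properties. Recent algorithms for weakly interacting dynamics \cite{facelli,zhao} need no gap, but their general guarantees reach only times bounded in terms of the coupling. Trowbridge \cite{trowbridge} obtains polynomial cost at all times for impurities in gapped continuous baths, also by limiting the number of excitations. There the interaction is confined to a bounded number of orbitals. We know of no earlier bound comparable to Eq.~(\ref{cost}) for spin models interacting throughout a lattice of arbitrary dimension.

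What distinguishes the present expansion is that it needs only one gap, the one above the vacuum. The excited levels are never separated from one another. Every process that is expanded is either part of a connected dressing of the vacuum or attached to one of finitely many particles. A single disc of couplings then serves for the whole excitation spectrum.

\end{document}
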